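\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\reals}{{\bf R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short construction of the Green function for the mixed problem
for the Stokes system in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ott, Kim, and Brown on the Green
function for the mixed problem for the Stokes system in a planar Lipschitz
domain. The Green function is the sum of a series of solutions with finite
energy.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a Lipschitz domain in the plane whose boundary is divided
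into disjoint sets $D$ and $N$. This note concerns the mixed problem
\begin{equation}\label{MP}
\left\{
\begin{aligned}
&-\Delta u+\nabla p=f,\quad -\dv u=g \qquad&&\text{in }\Omega,\\
&2\epsilon(u)\nu-p\nu=f_N &&\text{on }N,\\
&u=0 &&\text{on }D,
\end{aligned}
\right.
\end{equation}
for a velocity $u$ and a pressure $p$. Here
$\epsilon(u)=\frac12(\nabla u+\nabla u^T)$ and $\nu$ is the outward normal.

Ott, Kim, and Brown \cite{OKB} constructed the Green function for
\eqref{MP} by inverting the Stokes operator on a Lorentz-Sobolev space.
Their proof uses interpolation of Sobolev spaces with partially vanishing
traces, Sneiberg's stability theorem, auxiliary mixed problems on small
domains, and a $BMO$ argument from \cite{TKB}. Our goal is to prove their
theorem while solving the boundary value problem only in the energy space.

We write the Dirac mass at $x$ as a telescoping series
$\sum(\chi_j-\chi_{j-1})$, where $\chi_j$ is the normalized characteristic
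function of the part of $\Omega$ within distance $2^{-j}$ of $x$. In two
dimensions the solutions corresponding to the terms of this series have
uniformly bounded energy. A local $L^q$ estimate and the symmetry of the
problem show that, away from $x$, they decay geometrically in $j$. Summing
gives the bound \eqref{GreenGrad} below, and the other estimates are
elementary consequences of it. Besides the Sobolev, Poincar\'e, and trace
inequalities, we quote only Bogovskii's solution of $\dv v=h$ and
Gehring's lemma.

We recall the work that is closest to ours. Replacing the Dirac mass by an
average is the method of Gr\"uter and Widman \cite{GW}, which Hofmann and
S.~Kim \cite{HK} combined with duality to treat systems. Green functions
for systems in planar domains were constructed by Dolzmann and M\"uller
\cite{DM}, Dong and S.~Kim \cite{DK}, and D.~Mitrea and I.~Mitrea
\cite{MM}. Taylor, Kim, and Brown \cite{TKB} treat the mixed problem for
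elliptic systems by the duality of the Hardy space and $BMO$. The terms of
our series are essentially atoms in their sense, and the energy bound for
atoms is found in their paper. Reverse H\"older inequalities for the Stokes
system go back to Giaquinta and Modica \cite{GM82}.

For Stokes systems with measurable coefficients, Choi and D.~Kim
\cite{CK1,CK2} treat the Dirichlet and conormal problems. Choi and Yang
\cite{CY} treat the mixed problem in Reifenberg flat domains and remark
that their argument adapts to the setting of \cite{OKB}. They obtain an
estimate of the form \eqref{GreenGrad}, and our Section \ref{Local} is a
variant of their reverse H\"older argument, arranged so that the exponent
does not depend on the global geometry. The difference lies in what comes
next. These authors establish solvability in $W^{1,q}$ for $q$ on both
sides of $2$, and then use real interpolation \cite{CK1} or uniform
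estimates for approximate Green functions \cite{CK2,CY}. Here the local
estimate is applied directly to the terms of the series, and no $W^{1,q}$
solvability, interpolation, or compactness argument is needed.

Weak solutions are defined in Section \ref{Weak}. As in \cite{OKB}, a
{\em Green function} is a pair $(G^{\alpha\beta}(x,y),\Pi^\alpha(x,y))$,
$\alpha,\beta=1,2$, such that
\[
u^\alpha(x)=\int_\Omega G^{\alpha\beta}(x,y)f^\beta(y)+\Pi^\alpha(x,y)g(y)\,dy
\]
whenever $(u,p)$ is the weak solution of \eqref{MP} with
$f,g\in C_c^\infty(\Omega)$ and $f_N=0$. Repeated indices are summed. The
hypotheses and the constant $M$ in the theorem are explained in Section
\ref{Defs}, and $B_\rho(x)$ is the open disk with center $x$ and radius
$\rho$.

\begin{theorem}\label{Green}
Let $\Omega$ be a Lipschitz domain of diameter $d$, and let $D$ and $N$
satisfy \eqref{AD} and \eqref{Open}. There are an exponent $q>2$, depending
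only on $M$, and a Green function $(G,\Pi)$ with the following properties.
If $\gamma=1-2/q$, $x,y,z\in\Omega$, $x\ne y$, and $\rho>0$, then
\begin{align}
&|G(x,y)|\le C(1+\log(d/|x-y|)),\label{GreenUp}\\
&\|\nabla_yG(x,\cdot)\|_{L^{2,\infty}(\Omega)}
 +\|\Pi(x,\cdot)\|_{L^{2,\infty}(\Omega)}\le C,\label{GreenLorentz}\\
&\|\nabla_yG(x,\cdot)\|_{L^q(\Omega\setminus B_\rho(x))}
 +\|\Pi(x,\cdot)\|_{L^q(\Omega\setminus B_\rho(x))}\le C\rho^{-\gamma},
 \label{GreenGrad}\\
&|G(x,y)-G(x,z)|\le C\left(\frac{|y-z|}{|x-y|}\right)^\gamma
 \quad\text{if }|x-y|>2|y-z|,\label{GreenHolder}\\
&G^{\alpha\beta}(x,y)=G^{\beta\alpha}(y,x).\label{GreenSymm}
\end{align}
The constant $C$ depends only on the Lipschitz character of $\Omega$.

If $t>1$, $f\in L^t(\Omega)$, $f_N\in L^t(N)$, and
$g\in W^{1,t}_0(\Omega)$, then the velocity $u$ of the weak solution of
\eqref{MP} is continuous in $\Omega$, and for every $x\in\Omega$,
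\begin{multline}\label{GreenRep}
u^\alpha(x)=\int_\Omega G^{\alpha\beta}(x,y)
 \big(f^\beta(y)-\partial_\beta g(y)\big)+\Pi^\alpha(x,y)g(y)\,dy\\
 +\int_NG^{\alpha\beta}(x,y)f_N^\beta(y)\,d\sigma(y).
\end{multline}
\end{theorem}

This contains the main theorem of \cite{OKB}. Indeed, \eqref{GreenGrad}
gives integrability outside any neighborhood of $x$ for all exponents $s$
with $1/s>1/2-\kappa$, where $\kappa=\gamma/2$. In particular $\kappa$,
like $\gamma$, depends only on $M$.

Section \ref{Defs} fixes the notation and collects the inequalities we use.
Section \ref{Weak} contains the $L^2$ theory and Section \ref{Local} the
local estimate. The Green function is constructed in Section \ref{TheEnd}.

\section{Notations and definitions}\label{Defs}

\subsection{Domains}

A bounded, connected, open set $\Omega\subset\reals^2$ is a {\em Lipschitz
domain} with constants $M\ge1$ and $R_0>0$ if each $z\in\partial\Omega$ has
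the following property. After a rotation of the coordinates, set
\[
Z_\rho(z)=\{y:|y_1-z_1|<\rho,\ |y_2-z_2|<(4M+2)\rho\}.
\]
Then, inside $Z_{200R_0}(z)$, the sets $\Omega$ and $\partial\Omega$
coincide with $\{y_2>\psi(y_1)\}$ and $\{y_2=\psi(y_1)\}$, where $\psi$ has
Lipschitz constant at most $M$. We write
$\Delta_\rho(z)=Z_\rho(z)\cap\partial\Omega$ and use $\sigma$ for arc
length. Our assumptions on the decomposition of the boundary are
\begin{gather}
\sigma(D\cap\Delta_\rho(z))\ge\rho/M,\qquad z\in D,\quad 0<\rho<R_0,
 \label{AD}\\
\text{each of $D$ and $N$ contains an interval $\Delta_{R_0/M}(z)$.}
 \label{Open}
\end{gather}
Condition \eqref{AD} is the lower bound in the Ahlfors-David regularity of
$D$ assumed in \cite{OKB}. (The intersection with $D$ is not displayed
there, but this is how the condition is used.)

Theorem \ref{Green} is invariant under dilations, so we assume that $d=1$.
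Then $R_0<1/2$. Unless we say that they depend only on $M$, constants may
depend on the {\em Lipschitz character} of $\Omega$, that is, on $M$,
$R_0$, and a finite covering of $\partial\Omega$ by cylinders $Z_{R_0}(z)$.

Put $\Omega_r(x)=\Omega\cap B_r(x)$. If $0<r<R_0/2$ and $\Omega_r(x)$ is
not empty, we define a {\em local domain} $\omega_r(x)$. If
$B_r(x)\subset\Omega$, it is $B_r(x)$. Otherwise we choose
$z\in B_r(x)\cap\partial\Omega$, taking $z\in D$ whenever possible, and set
$\omega_r(x)=\Omega\cap Z_{2r}(z)$. With $K=8M+7$ we have
\[
\Omega_r(x)\subset\omega_r(x)\subset\Omega_{Kr}(x).
\]
The local domain is star-shaped with respect to a disk of radius $r$. In
the second case we may use the disk centered at $z+(6M+2)re_2$, which lies
in the cone $\{y_2-b_2>M|y_1-b_1|\}$ for every $b\in\Delta_{2r}(z)$. It
follows that
\begin{equation}\label{Density}
|\Omega_r(x)|\ge cr^2,\qquad x\in\Omega,\quad 0<r\le1.
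\end{equation}

\subsection{Function spaces}

Let $W^{1,s}_D(\Omega)$ be the closure in $W^{1,s}(\Omega)$ of the vector
fields that are smooth on $\bar\Omega$ and vanish near $D$. We write
$V=W^{1,2}_D(\Omega)$. Elements of $V$ have trace zero almost everywhere on
$D$, and $V$ is preserved by multiplication by smooth functions. We use the
quasi-norm
$\|h\|_{L^{2,\infty}}=\sup_{\tau>0}\tau|\{|h|>\tau\}|^{1/2}$, and $h_E$ or
$(h)_E$ denotes the mean of $h$ over $E$. Gradients, pressures, and forces
are extended by zero outside $\Omega$.

\subsection{Inequalities}

Let $\omega$ be either a local domain $\omega_r(x)$ or $\Omega$ itself, in
which case we put $r=1$. Let $\Gamma$ be $\emptyset$, $\Delta_{2r}(z)$, or
$\partial\Omega$ according as $\omega$ is a disk, $\Omega\cap Z_{2r}(z)$,
or $\Omega$. We use the Poincar\'e, trace, and Sobolev inequalities
\cite[Chapter II]{Galdi} in the form
\begin{align}
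r^{-1}\|\phi-\phi_\omega\|_{L^1(\omega)}+\|\phi-\phi_\omega\|_{L^1(\Gamma)}
 &\le C\|\nabla\phi\|_{L^1(\omega)},\label{Poincare}\\
\|\phi-\phi_\omega\|_{L^4(\omega)}&\le C\|\nabla\phi\|_{L^{4/3}(\omega)}.
 \label{Sobolev}
\end{align}
Bogovskii's theorem \cite{Bog}, \cite[Lemma III.3.1 and Theorem
III.3.1]{Galdi} provides a linear map which assigns to each
$h\in L^2(\omega)$ of mean zero a field $v\in W^{1,2}_0(\omega)$ with
$\dv v=h$ and $\|\nabla v\|_{L^2}\le C\|h\|_{L^2}$. Hence, for all
$h\in L^2(\omega)$,
\begin{equation}\label{Necas}
\|h-h_\omega\|_{L^2(\omega)}\le C\sup\Big\{\int_\omega h\dv v:
 v\in W^{1,2}_0(\omega),\ \|\nabla v\|_{L^2(\omega)}\le1\Big\}.
\end{equation}
For local domains these constants depend only on $M$, since
$r^{-1}\omega_r(x)$ has diameter at most $2K$ and is star-shaped with
respect to a unit disk.

Let $\xi=\partial_1u^2-\partial_2u^1$ be the vorticity of $u$, so that
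$|\nabla u|^2=|\epsilon(u)|^2+\xi^2/2$. In Appendix \ref{KornApp} we deduce
from \eqref{Necas} the Korn inequalities
\begin{align}
\|\xi-\xi_\omega\|_{L^2(\omega)}&\le C\|\epsilon(u)\|_{L^2(\omega)},
 &&u\in W^{1,2}(\omega),\label{KornLocal}\\
\|u\|_{W^{1,2}(\Omega)}&\le C\|\epsilon(u)\|_{L^2(\Omega)},&&u\in V.
 \label{Korn}
\end{align}
For local domains the constant in \eqref{KornLocal} also depends only on
$M$.

\begin{proposition}\label{Means}
{\rm(a)} If $u\in V$, then $|u_\Omega|\le C\|\nabla u\|_{L^1(\Omega)}$.

{\rm(b)} If $u\in V$, $x\in\reals^2$, and $0<r<R_0/2$, there is a vector
$c$, equal to zero when $B_r(x)$ meets $D$, such that
\[
\|u-c\|_{L^4(\Omega_r(x))}\le C\|\nabla u\|_{L^{4/3}(\Omega_{Kr}(x))}.
\]
Here $C$ depends only on $M$.

{\rm(c)} Let $L=\max(2K,4/R_0)$. If $\phi\in W^{1,1}(\Omega)$,
$y,z\in\Omega$, $0<\rho\le1/2$, and $|y-z|\le\rho$, then
\[
|\phi_{\Omega_\rho(z)}-\phi_{\Omega_{2\rho}(y)}|
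 \le\frac C\rho\int_{\Omega_{L\rho}(y)}|\nabla\phi|.
\]
\end{proposition}

\begin{proof}
Part (a) follows from the boundary term in \eqref{Poincare}, since $u=0$ on
$D$ and $\sigma(D)\ge R_0/M$.

For (b), we may assume that $\Omega_r(x)\ne\emptyset$. Let
$\omega=\omega_r(x)$. If $B_r(x)$ misses $D$, take $c=u_\omega$ and use
\eqref{Sobolev}. Otherwise $z\in D$, and \eqref{AD} and \eqref{Poincare}
give $r|u_\omega|\le C\|\nabla u\|_{L^1(\omega)}$. By H\"older's inequality,
$|\omega|^{1/4}|u_\omega|\le C\|\nabla u\|_{L^{4/3}(\omega)}$, so
\eqref{Sobolev} gives the estimate with $c=0$.

For (c), let $\omega=\omega_{2\rho}(y)$ if $\rho<R_0/4$, and
$\omega=\Omega$ otherwise. Then
$\Omega_\rho(z)\subset\Omega_{2\rho}(y)\subset\omega\subset\Omega_{L\rho}(y)$.
By \eqref{Density}, both means are within
$C\rho^{-2}\|\phi-\phi_\omega\|_{L^1(\omega)}$ of $\phi_\omega$. Now apply
\eqref{Poincare}.
\end{proof}

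\section{Weak solutions}\label{Weak}

Set $a(u,\phi)=2\int_\Omega\epsilon(u):\epsilon(\phi)$. Given
$\lambda\in V^*$ and $g\in L^2(\Omega)$, we call
$(u,p)\in V\times L^2(\Omega)$ a {\em weak solution with data
$(\lambda,g)$} if
\begin{equation}\label{WMP}
a(u,\phi)-\int_\Omega p\dv\phi-\int_\Omega h\dv u
 =\lambda(\phi)+\int_\Omega gh
\end{equation}
for all $(\phi,h)\in V\times L^2(\Omega)$. Following \cite{OKB}, the weak
solution of \eqref{MP} is the one with
\begin{equation}\label{Data}
\lambda(\phi)=\int_\Omega(f-\nabla g)\cdot\phi+\int_Nf_N\cdot\phi\,d\sigma.
\end{equation}
For $f$, $f_N$, and $g$ as in Theorem \ref{Green}, the Sobolev and trace
embeddings give an $s\in(1,2)$ such that this functional is bounded on
$W^{1,s}(\Omega)$ and $g\in L^{s'}(\Omega)$, where $s'=s/(s-1)$. In
particular the data lie in $V^*\times L^2(\Omega)$.

The next result is standard; compare \cite{Brezzi} and \cite[Sections 2
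and 3]{OKB}.

\begin{theorem}\label{Exist}
For each $(\lambda,g)\in V^*\times L^2(\Omega)$ there is a unique weak
solution, and
\[
\|\nabla u\|_{L^2(\Omega)}+\|p\|_{L^2(\Omega)}
 \le C(\|\lambda\|_{V^*}+\|g\|_{L^2(\Omega)}).
\]
If $(\tilde u,\tilde p)$ is the weak solution with data
$(\tilde\lambda,\tilde g)$, then
\begin{equation}\label{Recip}
\lambda(\tilde u)+\int_\Omega g\tilde p
 =\tilde\lambda(u)+\int_\Omega\tilde gp.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Delta_\rho(z)\subset N$, $\rho=R_0/M$, be given by \eqref{Open}. In
the coordinates at $z$, choose $\zeta\in C_c^\infty(Z_\rho(z))$ with
$\int\zeta(y_1,\psi(y_1))\,dy_1=1$ and $|\nabla\zeta|\le C$. Then
$w=-\zeta e_2$ lies in $V$ and $\int_\Omega\dv w=1$. For $h\in L^2(\Omega)$,
let $Ph$ be the sum of $(\int_\Omega h)w$ and Bogovskii's solution of
$\dv v=h-(\int_\Omega h)\dv w$. The map $P:L^2(\Omega)\to V$ is bounded and
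linear, and $\dv Ph=h$.

By \eqref{Korn} and the Lax-Milgram theorem on $V_0=\{\phi\in V:\dv\phi=0\}$,
there is a $u\in-Pg+V_0$ with $a(u,\phi)=\lambda(\phi)$ for $\phi\in V_0$.
Define $p\in L^2(\Omega)$ by $\int_\Omega ph=a(u,Ph)-\lambda(Ph)$. Both $u$
and $p$ obey the stated bound, and \eqref{WMP} holds because
$\phi-P\dv\phi\in V_0$ for every $\phi\in V$. If the data vanish, then
$\dv u=0$, the choice $\phi=u$ gives $u=0$, and $\phi=Pp$ gives $p=0$.
Finally, \eqref{Recip} holds because the left side of \eqref{WMP} is
symmetric in $(u,p)$ and $(\phi,h)$.
\end{proof}

\section{Local regularity}\label{Local}

Let $O\subset\reals^2$ be open and let $f$ be bounded and measurable. We say
that $(u,p)\in V\times L^2(\Omega)$ {\em has force $f$ in $O$} if
$\dv u=0$ in $\Omega\cap O$ and
\begin{equation}\label{LocalEq}
a(u,\phi)-\int_\Omega p\dv\phi=\int_\Omega f\cdot\phi
\end{equation}
for all $\phi\in V$ that vanish outside a compact subset of $O$. We
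estimate the gradient and the pressure together through
\[
U=|\nabla u|+|p|.
\]
This allows us to use a single test function, whichever boundary conditions
are present.

\begin{proposition}\label{Reverse}
Let $m=2K^2$ and $0<r<R_0/(4K)$. If $(u,p)$ has force $f$ in
$B=B_{mr}(x)$, then
\[
(U^2)_{B_r(x)}\le C\,(U^{4/3})_B^{3/2}+Cr^2(|f|^2)_B,
\]
with $C$ depending only on $M$.
\end{proposition}

\begin{proof}
We may assume that $\Omega_r(x)\ne\emptyset$. Let $\omega=\omega_r(x)$ and
$J=\|U+r|f|\|_{L^{4/3}(B)}$. If we use $\phi\in W^{1,2}_0(\omega)$ in
\eqref{LocalEq} and recall that $\|\phi\|_{L^2}\le Cr\|\nabla\phi\|_{L^2}$,
then \eqref{Necas} gives
\[
\|p-p_\omega\|_{L^2(\omega)}
 \le C\|\epsilon(u)\|_{L^2(\omega)}+Cr\|f\|_{L^2(\omega)}.
\]
By H\"older's inequality, $|\omega|(p_\omega^2+\xi_\omega^2)\le CJ^2/r$.
Together with \eqref{KornLocal}, these estimates give
\begin{equation}\label{ByStrain}
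\int_\omega U^2\le C\int_\omega|\epsilon(u)|^2+Cr^2\int_B|f|^2+CJ^2/r.
\end{equation}

Choose $\eta\in C_c^\infty(B_{2Kr}(x))$ with $0\le\eta\le1$, $\eta=1$ on
$B_{Kr}(x)$, and $|\nabla\eta|\le C/r$. Let $c$ be given by Proposition
\ref{Means}(b) for the disk $B_{2Kr}(x)$. Then $\phi=\eta(u-c)$ lies in $V$,
because either $c=0$ or $\eta$ vanishes near $D$. Since
$\dv\phi=\nabla\eta\cdot(u-c)$, equation \eqref{LocalEq} yields
\[
\int_\Omega\eta|\epsilon(u)|^2
 \le\frac Cr\int_{\Omega_{2Kr}(x)}(U+r|f|)\,|u-c|
 \le\frac CrJ\|u-c\|_{L^4(\Omega_{2Kr}(x))}\le CJ^2/r.
\]
Insert this in \eqref{ByStrain}, divide by $r^2$, and apply H\"older's
inequality to the part of $J$ that contains $f$.
\end{proof}

We now recall Gehring's lemma \cite{Gehring} in the local form due to
Giaquinta and Modica; see \cite[Chapter V, Proposition 1.1]{Giaquinta}. Let
$U\in L^2(B_{2R}(y))$ and $F\in L^\infty(B_{2R}(y))$ be nonnegative, and
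suppose that
\[
(U^2)_{B_r(x)}\le A\,(U^{4/3})_{B_{mr}(x)}^{3/2}+A\,(F^2)_{B_{mr}(x)}
\]
whenever $B_{mr}(x)\subset B_{2R}(y)$. Then there are $q>2$ and $C$,
depending only on $A$ and $m$, such that
\begin{equation}\label{Gehring}
(U^q)_{B_R(y)}^{1/q}\le C\,(U^2)_{B_{2R}(y)}^{1/2}+C\,(F^q)_{B_{2R}(y)}^{1/q}.
\end{equation}
(The reference uses cubes and $m=2$. The present form follows by covering
each cube, and then $B_R(y)$, with a bounded number of smaller disks or
cubes.) From now on $q$ is the exponent that corresponds to the constants
of Proposition \ref{Reverse}, and $\gamma=1-2/q$. Both depend only on $M$.

\begin{proposition}\label{Meyers}
Let $S\subset\reals^2$ be measurable, let $0<\rho\le1$, and put
$O=\{y:\dist(y,S)<\rho\}$. If $(u,p)$ has force $f$ in $O$, then
\[
\|U\|_{L^q(S)}\le C\rho^{-\gamma}\|U\|_{L^2(O)}+C\rho\|f\|_{L^q(O)}.
\]
\end{proposition}

\begin{proof}
Let $R=R_0\rho$ and let $\{y_i\}$ be a maximal $R$-separated subset of $S$.
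The disks $B_R(y_i)$ cover $S$, and the disks $B_{2R}(y_i)$ lie in $O$ and
have bounded overlap. If $B_{mr}(x)\subset B_{2R}(y_i)$, then
$r\le R/K^2<R_0/(4K)$. Thus Proposition \ref{Reverse} allows us to use
\eqref{Gehring} with $F=R|f|$, and
\[
\|U\|_{L^q(B_R(y_i))}\le CR^{-\gamma}\|U\|_{L^2(B_{2R}(y_i))}
 +CR\|f\|_{L^q(B_{2R}(y_i))}.
\]
Raise this to the power $q$ and sum, using
$\sum b_i^{q/2}\le(\sum b_i)^{q/2}$ for $b_i\ge0$.
\end{proof}

\section{Proof of Theorem \ref{Green}}\label{TheEnd}

Fix $x\in\Omega$ and $\alpha\in\{1,2\}$. No constant below depends on $x$.
For $j\ge0$, put
\[
r_j=2^{-j},\qquad
\chi_j=\frac{{\bf1}_{\Omega_{r_j}(x)}}{|\Omega_{r_j}(x)|},\qquad
f_j=(\chi_j-\chi_{j-1})e_\alpha,
\]
where $\chi_{-1}=0$. Note that $\Omega_{r_0}(x)=\Omega$. The function $f_j$
vanishes outside $B_{2r_j}(x)$, and $|f_j|\le Cr_j^{-2}$ by
\eqref{Density}. Proposition \ref{Means}(a) for $j=0$, and Proposition
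\ref{Means}(c) for $j\ge1$, give
\begin{equation}\label{Atom}
\Big|\int_\Omega f_j\cdot\phi\Big|
 \le\frac C{r_j}\int_{\Omega_{Lr_j}(x)}|\nabla\phi|,\qquad\phi\in V.
\end{equation}
Let $(u_j,p_j)$ be the weak solution with
$\lambda(\phi)=\int_\Omega f_j\cdot\phi$ and $g=0$, and put
$U_j=|\nabla u_j|+|p_j|$. We will show that we may define
\begin{equation}\label{Series}
G^{\alpha\cdot}(x,\cdot)=\sum_{j=0}^\infty u_j,\qquad
\Pi^\alpha(x,\cdot)=\sum_{j=0}^\infty p_j.
\end{equation}

\medskip\noindent{\em Step 1. Two bounds for each term.}
By \eqref{Atom}, the Cauchy-Schwarz inequality, and Theorem \ref{Exist}, we
have $\|U_j\|_{L^2(\Omega)}\le C$. Also
$r_j\|f_j\|_{L^q}\le Cr_j^{-\gamma}$. Proposition \ref{Meyers} with
$S=\reals^2$ and radius $r_j$ therefore gives
\begin{equation}\label{Coarse}
\|U_j\|_{L^q(\Omega)}\le Cr_j^{-\gamma}.
\end{equation}
Away from the pole there is a better bound:
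\begin{equation}\label{Fine}
\|U_j\|_{L^q(\Omega\setminus B_\rho(x))}\le C\rho^{-\gamma}(r_j/\rho)^\gamma,
 \qquad 4Lr_j\le\rho\le1.
\end{equation}
To prove it, let $E=\Omega\setminus B_{\rho/2}(x)$ and
$I=(\int_E|\nabla u_j|^2+p_j^2)^{1/2}$. Let $(v,\theta)$ be the weak
solution with data
\[
\lambda(\phi)=\int_E\nabla u_j:\nabla\phi,\qquad g={\bf1}_Ep_j.
\]
Then $\|\nabla v\|_{L^2}+\|\theta\|_{L^2}\le CI$, and $(v,\theta)$ has force
zero in $B_{\rho/2}(x)$. We apply, in turn, \eqref{Recip}, \eqref{Atom} with
H\"older's inequality, and Proposition \ref{Meyers} with $S=B_{\rho/4}(x)$
and radius $\rho/4$. This gives
\[
I^2=\int_\Omega f_j\cdot v
 \le Cr_j^\gamma\|\nabla v\|_{L^q(B_{\rho/4}(x))}
 \le C(r_j/\rho)^\gamma I.
\]
Hence $\|U_j\|_{L^2(E)}\le C(r_j/\rho)^\gamma$. Since $(u_j,p_j)$ has force
zero in $\{y:|y-x|>\rho/2\}$, Proposition \ref{Meyers} with
$S=\reals^2\setminus B_\rho(x)$ and radius $\rho/2$ gives \eqref{Fine}.

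\medskip\noindent{\em Step 2. Summation.}
Let $H=\sum_jU_j$. We use \eqref{Coarse} when $4Lr_j>\rho$ and \eqref{Fine}
for the remaining $j$. Both sums are geometric, so
\begin{equation}\label{Main}
\|H\|_{L^q(\Omega\setminus B_\rho(x))}\le C\rho^{-\gamma},\qquad\rho>0.
\end{equation}
(For $\rho>1$ the set is empty.) Take $\rho=1/\tau$. Since $\gamma q=q-2$,
Chebyshev's inequality gives
\begin{equation}\label{WeakType}
|\{H>\tau\}|\le\pi\tau^{-2}+C\tau^{-q}\tau^{\gamma q}\le C\tau^{-2}.
\end{equation}
Integrating this bound on the distribution function, we find that for every
disk,
\begin{equation}\label{Kolm}
\|H\|_{L^s(B_\rho(y))}\le C_s\rho^{2/s-1},\qquad 1\le s<2.
\end{equation}
If $4Lr_n\le\rho\le1$, then \eqref{Kolm} on $B_\rho(x)$ and \eqref{Fine} on
its complement show that
\[
\Big\|\sum_{j>n}U_j\Big\|_{L^s(\Omega)}
 \le C_s\rho^{2/s-1}+C\rho^{-\gamma}(r_n/\rho)^\gamma.
\]
Let $n\to\infty$ and then $\rho\to0$. In view of Proposition
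\ref{Means}(a) and the Poincar\'e inequality, the series \eqref{Series}
converge in $W^{1,s}(\Omega)$ and $L^s(\Omega)$ for each $s<2$, uniformly
in $x$. Their sums satisfy \eqref{GreenGrad} and \eqref{GreenLorentz} by
\eqref{Main} and \eqref{WeakType}, and $\dv G^{\alpha\cdot}(x,\cdot)=0$.

Each $u_j$ is continuous, by \eqref{Coarse} and the embedding of $W^{1,q}$
into continuous functions. By \eqref{Fine} and the same embedding,
$\sum u_j$ converges locally uniformly in $\Omega\setminus\{x\}$. Thus
$G(x,y)$ is defined and continuous in $y$ for all $y\ne x$.

\medskip\noindent{\em Step 3. Pointwise estimates.}
Let $\phi=G^{\alpha\cdot}(x,\cdot)$, $y\in\Omega$, and $r=|x-y|>0$. Then
\begin{equation}\label{Morrey}
\frac1\rho\int_{\Omega_\rho(y)}|\nabla\phi|\le C\min\{1,(\rho/r)^\gamma\},
 \qquad\rho>0.
\end{equation}
For $\rho\ge r/2$ this is \eqref{Kolm} with $s=1$. For $\rho<r/2$ the disk
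$B_\rho(y)$ misses $B_{r/2}(x)$, and we use H\"older's inequality and
\eqref{Main}. Applying Proposition \ref{Means}(c) to the successive means
over $\Omega_{2^{-k}\rho}(y)$, which converge to $\phi(y)$, we obtain
\begin{equation}\label{Telescope}
|\phi(y)-\phi_{\Omega_\rho(y)}|
 \le C\sum_{k=1}^\infty\min\{1,(2^{-k}\rho/r)^\gamma\},\qquad0<\rho\le1.
\end{equation}
For $\rho=1$ the sum is at most $C(1+\log(1/r))$. Also
$|\phi_\Omega|\le C$, by Proposition \ref{Means}(a) applied to the partial
sums and \eqref{Kolm}. This proves \eqref{GreenUp}.

If $0<\rho=|y-z|<r/2$, write
\[
|\phi(y)-\phi(z)|\le|\phi(y)-\phi_{\Omega_{2\rho}(y)}|
 +|\phi_{\Omega_{2\rho}(y)}-\phi_{\Omega_\rho(z)}|
 +|\phi_{\Omega_\rho(z)}-\phi(z)|.
\]
Since $|x-z|>r/2$, the first and last terms are at most $C(\rho/r)^\gamma$
by \eqref{Telescope}. The middle term has the same bound by Proposition
\ref{Means}(c) and \eqref{Morrey}. This proves \eqref{GreenHolder}.

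\medskip\noindent{\em Step 4. Representation and symmetry.}
Write $(w_n^{x,\alpha},\theta_n^{x,\alpha})=\sum_{j=0}^n(u_j,p_j)$. This
pair is the weak solution of \eqref{MP} with $f=\chi_ne_\alpha$, $g=0$, and
$f_N=0$. Let $(u,p)$ be the weak solution with data as in the theorem, and
let $\lambda$ be given by \eqref{Data}. By \eqref{Recip},
\begin{equation}\label{Approx}
(u^\alpha)_{\Omega_{r_n}(x)}
 =\lambda(w_n^{x,\alpha})+\int_\Omega g\,\theta_n^{x,\alpha}.
\end{equation}
For some $s<2$, the functional $\lambda$ is bounded on $W^{1,s}(\Omega)$
and $g\in L^{s'}(\Omega)$. By Step 2, the right side of \eqref{Approx}
converges to the right side of \eqref{GreenRep}, uniformly in $x$. The left
side is continuous in $x$ and converges to $u^\alpha$ almost everywhere.
Hence $u$ has a continuous representative, and it satisfies
\eqref{GreenRep} at every point. When $g\in C_c^\infty(\Omega)$, the term
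with $\nabla g$ vanishes because $\dv G^{\alpha\cdot}(x,\cdot)=0$. Thus
$(G,\Pi)$ is a Green function.

Finally, let $y\ne x$ and apply \eqref{GreenRep} to $u=w_n^{y,\beta}$:
\[
(w_n^{y,\beta})^\alpha(x)=\big(G^{\alpha\beta}(x,\cdot)\big)_{\Omega_{r_n}(y)}.
\]
By the last paragraph of Step 2, the left side tends to
$G^{\beta\alpha}(y,x)$ and the right side tends to $G^{\alpha\beta}(x,y)$.
This is \eqref{GreenSymm}, and the proof is complete. \qed

\begin{remark}
In \cite{OKB}, weak solutions are also considered in spaces with exponent
slightly below $2$. For the data of Theorem \ref{Green} this gives the same
velocity. Indeed, suppose that
$(u,p)\in W^{1,q'}_D(\Omega)\times L^{q'}(\Omega)$ satisfies \eqref{WMP} for
test pairs in $W^{1,q}_D(\Omega)\times L^q(\Omega)$. By \eqref{Coarse},
$w_n^{x,\alpha}$ lies in $W^{1,q}(\Omega)$ and is continuous on
$\bar\Omega$, and by \eqref{AD} it vanishes on $\bar D$. Subtracting its
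truncation at a small height and smoothing shows that it lies in
$W^{1,q}_D(\Omega)$. Each of $(u,p)$ and
$(w_n^{x,\alpha},\theta_n^{x,\alpha})$ may then be used as a test pair for
the other. Hence \eqref{Approx} and \eqref{GreenRep} hold for $u$.
\end{remark}

\appendix
\section{Korn inequality}\label{KornApp}

We prove \eqref{KornLocal} and \eqref{Korn} in order to exhibit the
dependence of the constants. The derivation from \eqref{Necas} is
classical; see \cite[Chapter III]{DL}.

Write $\epsilon_{ik}$ for the entries of $\epsilon(u)$. In the sense of
distributions,
\[
\partial_1\xi=2\partial_1\epsilon_{12}-2\partial_2\epsilon_{11},\qquad
\partial_2\xi=2\partial_1\epsilon_{22}-2\partial_2\epsilon_{12}.
\]
Hence $|\int_\omega\xi\dv v|\le C\|\epsilon(u)\|_{L^2(\omega)}
\|\nabla v\|_{L^2(\omega)}$ for $v\in W^{1,2}_0(\omega)$, and \eqref{Necas}
gives \eqref{KornLocal}.

Now let $u\in V$, and put $b=\xi_\Omega/2$, $y^\perp=(-y_2,y_1)$, and
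$\tilde u=u-by^\perp$. This field has the same symmetric gradient as $u$,
and its vorticity is $\xi-\xi_\Omega$. Thus
$\|\nabla\tilde u\|_{L^2(\Omega)}\le C\|\epsilon(u)\|_{L^2(\Omega)}$ by
\eqref{KornLocal}. Let $\Delta\subset D$ be the interval in \eqref{Open}.
On $\Delta$ we have $\tilde u=-by^\perp$, so
$|\tilde u-\tilde u_\Omega|=|b|\,|y-y_0|$ for some point $y_0$ if $b\ne0$.
Since $\int_\Delta|y-y_0|\,d\sigma\ge(R_0/M)^2$ for every $y_0$, the
boundary term in \eqref{Poincare} gives
$|b|\le C\|\nabla\tilde u\|_{L^2(\Omega)}$. Therefore
$\|\nabla u\|_{L^2(\Omega)}\le C\|\epsilon(u)\|_{L^2(\Omega)}$, and
\eqref{Korn} follows from \eqref{Sobolev} and Proposition \ref{Means}(a).

\end{document}
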